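# Chiral Bag Boundary Conditions with a Variable Angle on Balls, Polyhedra and Lipschitz Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral asymptotics of the Dirac operator with chiral bag boundary conditions has been studied for smooth boundaries and a constant chiral angle $\theta$. The present paper removes both restrictions. On every bounded Lipschitz domain, and for every bounded measurable $\theta$, we prove two-term asymptotics for the heat trace and for Riesz means of all positive orders. We then show that $\zeta(0)$ on an even-dimensional ball is the same for all smooth functions $\theta$, and that on a Lipschitz polyhedron it is the same for all constant $\theta$. Jumps of $\theta$ destroy this stability. On a polygon, a vertex of angle $\alpha$ at which $\theta$ jumps by $\delta$ contributes exactly $-(\pi^2-\alpha^2+3\delta^2)/(24\pi\alpha)$.

## I. INTRODUCTION

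A boundary condition is part of the definition of a fermionic theory, and the high-energy spectrum shows which of its parameters enter the one-loop divergences. For the chiral bag condition [1–3], this question has been studied for a smooth wall and a constant chiral angle. There are three reasons for going further.

(i) The angle is a dimensionless local parameter, and nothing forces it to be constant along the wall [4].

(ii) The same condition models quantum dots [5], whose boundaries may have corners [6,7] and edges of different types.

(iii) For the Laplacian, two-term asymptotics holds on Lipschitz domains, by work of Brown for the heat trace [8] and of Frank and Larson for Riesz means [9]. Their proofs use heat-kernel comparison and variational principles, which do not carry over directly to the bag operator.

More precisely, let $\gamma^1,\dots,\gamma^d,\gamma^5$ be anticommuting Hermitian $d_s\times d_s$ matrices with square $1$, where $d\ge2$. Here $\gamma^5$ denotes the chirality matrix; odd $d$ is allowed with doubled spinors. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain with outer normal $n$, and let $\theta\in L^\infty(\partial\Omega)$ be real. We write $D_\theta$ for $D=-i\gamma^j\partial_j$ acting on those spinors in $\mathcal H=\{\psi\in H^{1/2}(\Omega):D\psi\in L^2(\Omega)\}$ which obey

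$$\left(1+ie^{\theta\gamma^5}\gamma^5\gamma^n\right)\psi\big|_{\partial\Omega}=0,\qquad \gamma^n=n_j\gamma^j. \tag{1.1}$$

This operator is self-adjoint (see the Appendix) and has no zero modes. Hence, whenever

$$K(t)\equiv{\rm Tr}\,e^{-tD_\theta^2}\sim\sum_{k\ge0}a_{k/2}\,t^{(k-d)/2}\quad\text{as }t\to0^+, \tag{1.2}$$

the conformal anomaly is $\zeta(0)=a_{d/2}$.

Esposito and Kirsten [1] computed the coefficients on the ball for constant $\theta$, and found that $\zeta(0)$ is independent of $\theta$ for $d=2,4,6$. Strong ellipticity was proved in Ref. [10]. The first two boundary coefficients on smooth manifolds were found in Ref. [11], and Gilkey and Kirsten [12] extended the $\theta$-independence of $\zeta(0)$ to smooth manifolds, again for constant $\theta$. On Lipschitz domains, recent work establishes self-adjointness and the infinite mass limit [13–15]. We are not aware of a second spectral term there. We prove three results.

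**(A) Lipschitz domains.** Call a real function $f$ *admissible* if it is compactly supported and absolutely continuous, and if $\|f'(\cdot+h)-f'\|_{L^1}\le C|h|^\epsilon$ for some $\epsilon\in(0,1]$. The functions $(1-\mu^2)_+^\beta$ and $\mu(1-\mu^2)_+^\beta$ are admissible for every $\beta>0$. Let $f_\pm$ be the even and odd parts of $f$, and set $I_m(f)=(2\pi)^{-m}\int_{\mathbb R^m}f(|\xi|)\,d\xi$. For all $\Omega$ and $\theta$ as above and all admissible $f$, as $\lambda\to\infty$,

$${\rm Tr}\,f(D_\theta/\lambda)=d_s|\Omega|\,I_d(f_+)\,\lambda^d+\lambda^{d-1}\int_{\partial\Omega}b_{\theta(y)}(f)\,dS(y)+o(\lambda^{d-1}), \tag{1.3}$$

$$b_\theta(f)=\frac{d_s}4\Big[(\cosh^{d-1}\theta-1)\,I_{d-1}(f_+)+Q_d(\theta)\,I_{d-1}(f_-)\Big]. \tag{1.4}$$

Here $Q_0=0$, $Q_1=\frac2\pi\arctan\sinh\theta$, and

$$Q_d=\cosh^2\theta\;Q_{d-2}+\frac2\pi\sinh\theta\int_0^{\pi/2}\sin^{d-2}\omega\,d\omega . \tag{1.5}$$

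**(B) Balls and polyhedra.** On the ball of any even dimension, $\zeta(0)$ has the same value for all $\theta\in C^\infty(S^{d-1})$. On a Lipschitz polyhedron of any dimension, with constant $\theta$, the expansion (1.2) holds and stops at $k=d$, and $\zeta(0)$ is independent of $\theta$.

**(C) Polygons.** Let $\Omega$ be a simply connected polygon with interior angles $\alpha_j\in(0,2\pi)$, the value $\pi$ being allowed, and let $d_s=2$. Let $\theta=\theta_j$ on the $j$th side, which has length $L_j$, and let $\delta_j$ be the jump of $\theta$ at the $j$th vertex. Then

$$K(t)=\frac{|\Omega|}{2\pi t}+\sum_j\frac{L_j(\cosh\theta_j-1)}{4\sqrt{\pi t}}-\sum_j\frac{\pi^2-\alpha_j^2+3\delta_j^2}{24\pi\alpha_j}+O(t^\infty). \tag{1.6}$$

Section II derives estimates that are uniform under dilations, Sec. III treats the half-space, and Sec. IV proves (A). Results (B) and (C) are proved in Secs. V and VI. Explicit formulae are listed in Sec. VII, and open problems are described in Sec. VIII.

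## II. LOCAL ESTIMATES ON A LIPSCHITZ DOMAIN

*A bound on boundary values*

Choose a basis in which $\gamma^5={\rm diag}(1,-1)$ and $\gamma^j=\begin{pmatrix}0&\sigma_j^\dagger\\ \sigma_j&0\end{pmatrix}$. Write $\psi=(u,v)$ and, on the boundary, $w=-i(\sigma\cdot n)^\dagger v$. Then $|w|=|v|$, and (1.1) reads $u=e^\theta w$. Spinors in $\mathcal H$ have $L^2$ traces and obey Green's formula [13,14],

$$(\psi,D\psi')-(D\psi,\psi')=\langle u,w'\rangle-\langle w,u'\rangle, \tag{2.1}$$

where $\langle\cdot,\cdot\rangle$ is the product of $L^2(\partial\Omega)$. The choice $\psi'=\gamma^5\psi$ gives

$${\rm Re}\,\langle u,w\rangle={\rm Re}\,(\gamma^5\psi,D\psi). \tag{2.2}$$

Set $\Theta=\|\theta\|_\infty$. For $\psi$ in the domain of $D_\theta$ it follows that

$$\int_{\partial\Omega}|\psi|^2dS\le2\cosh\Theta\;\|\psi\|\,\|D\psi\|. \tag{2.3}$$

This estimate is scale invariant and involves no geometry. If a tilde denotes extension by zero, (2.1) also gives

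$$D\tilde\psi=\widetilde{D\psi}+i\gamma^n\psi\,\delta_{\partial\Omega}\quad\text{in }\mathbb R^d. \tag{2.4}$$

A zero mode would have zero trace by (2.3), hence would extend to an $L^2$ zero mode on $\mathbb R^d$. So there is none.

*Local traces*

For $\lambda\ge1$ let $D^\lambda$ be the operator on $\lambda\Omega$ with angle $\theta(\cdot/\lambda)$. It is unitarily equivalent to $D_\theta/\lambda$. The constants in this section depend on $\Omega$ and $\Theta$ but not on $\lambda$. The same arguments apply to $\mathbb R^d$, to the half-space of Sec. III and to the sector of Sec. VI.

By scaling, $\|\phi\|^2_{L^2(\lambda\partial\Omega)}\le C(\|\phi\|\|\nabla\phi\|+\|\phi\|^2)$ for $\phi\in H^1(\mathbb R^d)$. Applied to dyadic frequency blocks, this bounds the trace by the $H^{3/4}$ norm. By duality the last term of (2.4) lies in $H^{-3/4}$, and (2.3) yields

$$\|\tilde\psi\|_{H^{1/4}(\mathbb R^d)}\le C\big(\|\psi\|+\|D^\lambda\psi\|\big). \tag{2.5}$$

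For a smooth cutoff $\chi$, the operator $\chi(D^\lambda-i)^{-1}$ is therefore bounded in the Schatten class of index $q=4d+2$, uniformly in $\lambda$ and under translations of $\chi$.

Let $\Pi=1_{[-\Lambda,\Lambda]}(D^\lambda)$. Take cutoffs $\chi_0,\chi_1,\dots$, each equal to $1$ on the support of the preceding one, and put $X_j=\chi_j\Pi$. Then

$$X_j=\chi_{j+1}(D^\lambda-i)^{-1}\Big\{\chi_jX_{j+1}(D^\lambda-i)\Pi+[D,\chi_j]X_{j+1}\Big\}.$$

Thus $\|X_j\|_p\le C_\Lambda\|X_{j+1}\|_{p'}$ whenever $1/p=1/p'+1/q$. Starting from the operator norm, $2d+1$ steps reach the Hilbert–Schmidt norm. One more step, using (2.5), gives

$$\|\chi\Pi\|_{{\rm HS}(L^2\to H^{1/4}(\mathbb R^d))}\le C_{\chi,\Lambda}. \tag{2.6}$$

Now take $\Lambda=1$, rescale, and cover a ball of radius $\Lambda$ by unit balls. For every unit ball $B$ and every $\Lambda\ge1$ we find

$${\rm Tr}\big(1_B\,1_{[-\Lambda,\Lambda]}(D^\lambda)\big)\le C\Lambda^d. \tag{2.7}$$

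In particular, $D_\theta$ has discrete spectrum and $O(\Lambda^d)$ eigenvalues in $[-\Lambda,\Lambda]$.

*Locality*

Multiplication by smooth scalar functions preserves the domain. If $\chi(s,x)\ge0$ and $\partial_s\chi+|\nabla\chi|\le0$, then $(e^{isD^\lambda}\psi,\chi\,e^{isD^\lambda}\psi)$ does not increase with $s$, and similarly with $-D^\lambda$ in place of $D^\lambda$. Waves therefore travel with speed at most $1$. By interior regularity, rapidly decreasing functions of $D^\lambda$ have smooth kernels in the interior. This gives the following principle.

**(L)** If two problems coincide in the ball of radius $r$ about $x$, and $f$ is a Schwartz function with ${\rm supp}\,\hat f\subset(-r,r)$, then their kernels $f(D)(x,x)$ agree.

Any Schwartz function is the sum of such a function and a remainder bounded by $C_Mr^{-M}(1+|\mu|)^{-d-1}$. Suppose that two problems $D_1,D_2$ coincide within distance $r$ of a unit ball $B$. By (2.7), for any constant matrix $A$ and any $M$,

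$$\int_B\big|{\rm tr}\,A\,[f(D_1)-f(D_2)](x,x)\big|\,dx\le C_M(1+r)^{-M}. \tag{2.8}$$

For admissible $f$ we need a pointwise substitute, which we obtain by Levitan's wave-equation method, as in Ref. [9]. Define positive measures by ${\rm tr}\,f(D^\lambda)(x,x)=\int f\,d\nu_x$. Let $\nu_0$ be the corresponding measure on $\mathbb R^d$, so that $\int f\,d\nu_0=d_sI_d(f_+)$. We claim that at distance $r\ge1$ from the boundary

$$\Big|\int f\,d(\nu_x-\nu_0)\Big|\le C_f\,r^{-1-\epsilon}. \tag{2.9}$$

Choose an even Schwartz function $\rho\ge0$ with $\int\rho=1$, $\rho>0$ on $[-1,1]$ and ${\rm supp}\,\hat\rho\subset(-1,1)$. Put $\rho_r=r\rho(r\,\cdot)$. Applying (L) to translates of $\rho_r$ gives $\nu_x([\mu,\mu+1/r])\le C(1+|\mu|)^{d-1}/r$. Hence

$$\int|g|\,d(\nu_x+\nu_0)\le C\int(1+|\mu|)^{d-1}\big(|g|+|g'|/r\big)\,d\mu$$

for absolutely continuous $g$. By (L), the function $f*\rho_r$ does not contribute to (2.9). Since $\rho$ is even, $g=f-f*\rho_r$ is given by

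$$g(\mu)=-\int\rho(s)\big[f(\mu-s/r)-f(\mu)+(s/r)f'(\mu)\big]\,ds.$$

Admissibility bounds the weighted $L^1$ norm of $g$ by $Cr^{-1-\epsilon}$, and that of $g'$ by $Cr^{-\epsilon}$. This proves (2.9). The constant depends on $f$ only through its support and the constants in the admissibility condition.

## III. THE HALF-SPACE

Let $H=\{x_d>0\}$ and let $\theta$ be constant. We abbreviate $C_\theta=\cosh\theta$, $S_\theta=\sinh\theta$ and $x=x_d$. The operator $D_H$ is self-adjoint on the $H^1$ spinors obeying (1.1). This follows by reflection for $\theta=0$, and by congruence with $e^{-\theta\gamma^5/2}$ in general. Smooth compactly supported spinors obeying (1.1) form a core.

At tangential momentum $\xi$, the matrix $-i(\sigma\cdot n)^\dagger\sigma\cdot\xi$ is Hermitian, odd in $\xi$, and has square $|\xi|^2$. The fibres of $D_H$ at $\xi$ and $-\xi$ together therefore consist of $d_s/2$ copies of $h_p\oplus h_{-p}$, where $p=|\xi|$ and

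$$h_p(u,w)=(-w'+pw,\;u'+pu),\qquad u(0)=e^\theta w(0).$$

For non-real $z$ let $k=\sqrt{p^2-z^2}$, so that ${\rm Re}\,k\ge|{\rm Im}\,z|$. The solutions of $h_p\phi=z\phi$ are spanned by $\phi_\pm=e^{\pm kx}(z,p\pm k)$. For $x<y$ the resolvent kernel is $(\phi_++r\phi_-)(x)\,\phi_-(y)^T/(2kz)$, and the boundary condition fixes $r$ through

$$R_p\equiv\frac{r(p-k)}z=\frac{p-k-e^\theta z}{e^\theta(p-k)-z}=\frac{pC_\theta+kS_\theta-z}{p-zC_\theta}.$$

The term without $r$ is the free resolvent. On the diagonal, the reflected term has trace $(p/k)R_pe^{-2kx}$ and $\gamma^5$-trace $R_pe^{-2kx}$. On adding the contributions of $p$ and $-p$, these become

$${\rm tr}:\quad\frac{2p^2S_\theta\,e^{-2kx}}{k(k-zS_\theta)},\qquad\qquad{\rm tr}\,\gamma^5:\quad\frac{2C_\theta\,k\,e^{-2kx}}{k-zS_\theta}. \tag{3.1}$$

At $\theta=0$ the first expression vanishes, so $\nu_x=\nu_0$ for all $x$.

For $\theta\ne0$, the integral of the first expression over $x$ is $p^2S_\theta/[k^2(k-zS_\theta)]$. It decays as $z\to\infty$, has poles at $z=\pm p$ and at the edge state $z={\rm sgn}(\theta)\,p/C_\theta$, and has cuts along real $|z|>p$. On the upper side of the cuts $k=-i\,{\rm sgn}(\mu)\,q$, with $q=\sqrt{\mu^2-p^2}$. The integral therefore equals $\int dm_p(\mu)/(\mu-z)$, where

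$$m_p=\delta_{{\rm sgn}(\theta)p/C_\theta}-\tfrac12(\delta_p+\delta_{-p})-{\rm sgn}(\mu)\,1_{|\mu|>p}\,\frac{p^2S_\theta\,d\mu}{\pi q\,(q^2+\mu^2S_\theta^2)}. \tag{3.2}$$

Let $f\in C_c^\infty(\mathbb R)$. Only bounded $p$ contribute to $f(D_H)$. For bounded $p$ and $z$, the reflected term is bounded by a power of $|{\rm Im}\,z|^{-1}$ times $e^{-2x|{\rm Im}\,z|}$. In the Helffer–Sjöstrand formula we may thus integrate over $x$ first, and we obtain

$$\int_0^\infty dx\int f\,d(\nu_x-\nu_0)=\frac{d_s}4\int\frac{d\xi}{(2\pi)^{d-1}}\int f\,dm_{|\xi|}=b_\theta(f). \tag{3.3}$$

For the last equality, substitute $p=|\mu|\sin\omega$ in the continuous part of (3.2). The coefficient of $I_{d-1}(f_+)$ is then $C_\theta^{d-1}-1$, and that of $I_{d-1}(f_-)$ is

$${\rm sgn}(\theta)\,C_\theta^{d-1}-\frac{2S_\theta}\pi\int_0^{\pi/2}\frac{\sin^d\omega\,d\omega}{\cos^2\omega+S_\theta^2}.$$

This expression equals $Q_d$ for $d=0,1$, and it obeys (1.5) because $\sin^2\omega=C_\theta^2-(\cos^2\omega+S_\theta^2)$. Finally, mollification extends (3.3) to admissible $f$, since (2.7) and (2.9) provide an integrable majorant.

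## IV. TWO-TERM ASYMPTOTICS IN GENERAL DIMENSION $d$

As in Ref. [8], we use the fact that a Lipschitz boundary is asymptotically flat at almost every point. Estimate (2.3) lets us pass to this limit without estimates on the heat kernel.

*Convergence of resolvents*

Work in a chart in which $\Omega=\{x_d>g(x')\}$, with $g$ Lipschitz. Let $x_0=(x_0',g(x_0'))$ be such that $g$ is differentiable at $x_0'$, and $x_0'$ is a Lebesgue point of both $\nabla g$ and $\theta$. Almost every $x_0'$ has these properties.

Translate $x_0$ to the origin. The boundary of $\lambda\Omega$ then converges locally uniformly to that of the tangent half-space $H$. Its normal and its angle converge locally in measure to $n(x_0)$ and $\theta(x_0)$. We extend all functions of $D^\lambda$ and $D_H$ by zero to $L^2(\mathbb R^d)$.

For $F\in L^2(\mathbb R^d)$ and non-real $z$, put $\psi_\lambda=(D^\lambda-z)^{-1}F$. These spinors are bounded in $L^2$, and by (2.3) so are their traces. Let $\phi\in C_c^\infty(\mathbb R^d)$ obey the boundary condition of $D_H$ on $\partial H$. By (2.1),

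$$\big|(\phi,D\psi_\lambda)-(D\phi,\psi_\lambda)\big|\le C\,\|u_\phi-e^\theta w_\phi\|_{L^2(\lambda\partial\Omega)}\to0.$$

Any weak limit $\psi$ of the $\psi_\lambda$ thus vanishes outside $H$ and satisfies $((D-\bar z)\phi,\psi)=(\phi,1_HF)$. Since these $\phi$ form a core, $\psi=(D_H-z)^{-1}F$.

The resolvents therefore converge weakly. The resolvent identity for $z$ and $\bar z$ shows that $\|\psi_\lambda\|\to\|\psi\|$, so they converge strongly. By the Stone–Weierstrass theorem, $f(D^\lambda)\to f(D_H)$ strongly for all $f\in C_c(\mathbb R)$.

*Convergence of local traces*

Let $m_\lambda\ge0$ be uniformly bounded functions, supported in a fixed ball and converging almost everywhere to $m$. We claim that

$${\rm Tr}\big(m_\lambda f(D^\lambda)\big)\to{\rm Tr}\big(m\,f(D_H)\big)\qquad\text{for }f\in C_c(\mathbb R). \tag{4.1}$$

It is enough to take $f=f_1^2$ with $f_1$ real. The left-hand side is then $\|m_\lambda^{1/2}\chi f_1(D^\lambda)\|^2_{\rm HS}$, where the cutoff $\chi$ equals $1$ on the ball.

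Let $P_N$ project onto the Fourier modes of order at most $N$ on a cube containing ${\rm supp}\,\chi$ in its interior. By (2.6), $\|(1-P_N)\chi f_1(D^\lambda)\|_{\rm HS}\le CN^{-1/4}$ uniformly in $\lambda$, and likewise for $D_H$. For fixed $N$, the operator $m_\lambda^{1/2}P_N\chi f_1(D^\lambda)$ converges in Hilbert–Schmidt norm. Indeed, $P_N$ has finite rank, and the factors on either side converge strongly together with their adjoints. This proves (4.1).

*Integration along the boundary*

Let $f$ be admissible and put $E_\lambda(x)=\int f\,d(\nu_{\lambda x}-\nu_0)$, where $\nu$ refers to $D^\lambda$. The trace in (1.3), minus its volume term, equals $\lambda^d\int_\Omega E_\lambda\,dx$. Insert a partition of unity. By (2.9), a member supported in the interior contributes $O(\lambda^{d-1-\epsilon})$. A member $\eta\ge0$ supported in a boundary chart contributes $\lambda^{d-1}$ times

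$$\int dx'\int_0^\infty ds\;(\eta E_\lambda)\big(x',g(x')+s/\lambda\big). \tag{4.2}$$

The rescaled distance from the boundary is at least a constant times $s$. By (2.9), the region $s>R$ contributes $O(R^{-\epsilon})$, uniformly in $\lambda$.

In the region $s<R$, replace $x'$ by $x'+y'/\lambda$ and average over $y'$ in the unit cube. This does not change the integral. For fixed $x'$, the integral over $(y',s)$ equals

$${\rm Tr}\big(m_\lambda f(D^\lambda)\big)-d_sI_d(f_+)\int m_\lambda ,$$

with the origin placed at $x_0=(x',g(x'))$. Here $m_\lambda(y)$ is $\eta(x_0+y/\lambda)$ times the indicator of the layer of vertical height $R$ lying on the rescaled boundary above the cube.

By (2.7), this quantity is bounded uniformly in $x'$ and $\lambda$. By (4.1), for almost every $x'$ it converges to

$$\eta(x_0)\,J\int_0^{R/J}dx\int f\,d(\nu^H_x-\nu_0),\qquad J=\sqrt{1+|\nabla g(x')|^2}.$$

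We apply dominated convergence in $x'$ and then let $R\to\infty$. Since $J\,dx'=dS$, Eq. (3.3) shows that (4.2) tends to $\int\eta\,b_\theta(f)\,dS$. Summing over the partition proves (A).

## V. CONFORMAL ANOMALY ON THE BALL AND ON POLYHEDRA

We use the variational identity which underlies Ref. [12]. Let $\mathcal D$ be one of our operators, let $V$ be a bounded Hermitian matrix function, and set $\mathcal D_\tau=e^{-\tau V/2}\mathcal De^{-\tau V/2}$ for $0\le\tau\le1$.

The inverses $\mathcal D_\tau^{-1}$ form an analytic family of compact self-adjoint operators. Their eigenvalues and normalized eigenvectors can be chosen analytic in $\tau$ [16], and an eigenvalue $\mu$ of $\mathcal D_\tau$ obeys $\partial_\tau\mu=-\mu\,(\psi,V\psi)$. Each eigenvalue thus changes by a factor of at most $e^{\|V\|}$, and the heat trace can be differentiated term by term. We find

$${\rm Tr}\,e^{-t\mathcal D_1^2}-{\rm Tr}\,e^{-t\mathcal D_0^2}=-2t\,T'(t),\qquad T(t)=\int_0^1{\rm Tr}\big(Ve^{-t\mathcal D_\tau^2}\big)\,d\tau. \tag{5.1}$$

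Suppose that both heat traces have expansions (1.2), and that $T(t)$ is a finite sum of negative powers of $t$ plus $\Gamma\log t+O(1)$. Integrating (5.1) against $dt/t$ gives

$$\zeta_{\mathcal D_1}(0)-\zeta_{\mathcal D_0}(0)=-2\Gamma. \tag{5.2}$$

*The ball with a smooth angle*

Strong ellipticity [10] is a pointwise condition on the symbols. It therefore holds for any smooth function $\theta$ and any smooth metric on the closed ball. The standard theory [17, Sec. 1.11] gives smeared heat expansions without logarithms, uniformly in smooth families, and their coefficients are local. The boundary density of $a_{d/2}$ is a polynomial of total weight $d-1$ in derivatives of the metric and of $\theta$, with coefficients depending smoothly on $\theta$.

For the metric $e^{2\sigma}dx^2$, the Dirac operator is unitarily equivalent to $e^{-\sigma/2}D_\theta e^{-\sigma/2}$, with the same boundary condition. Equation (5.2) with $V=\sigma$ and $\Gamma=0$ shows that $\zeta(0)$ is conformally invariant.

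Any smooth $\theta$ is reached from $0$ by finitely many changes, each supported in a small spherical cap. For one such change, choose $\sigma$ so that a neighbourhood of the cap becomes isometric to a piece of the flat half-space. An inversion about a boundary point away from the cap, cut off near that point, provides such a $\sigma$. By locality, the change in $\zeta(0)$ is the integral of the change in the flat boundary density.

That density is an $SO(d-1)$-invariant polynomial containing $d-1$ tangential derivatives of $\theta$ in all. Since $d-1$ is odd, Weyl's theorem requires one alternating tensor, which absorbs every index. For $d\ge4$ the result is zero, because both $\partial_a\partial_b\cdots\theta$ and $\partial_a\theta\,\partial_b\theta$ are symmetric in $a,b$. For $d=2$ the density has the form $c(\theta)\theta'$, which is a total derivative. In both cases $\zeta(0)$ is unchanged. This proves the first part of (B).

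*Polyhedra*

By a Lipschitz polyhedron we mean a bounded Lipschitz domain whose closure is a finite union of convex polytopes. We allow $\theta$ to be constant on each of finitely many polytopes tiling the boundary. We claim that, for every constant matrix $A$ and every Schwartz function $f$,

$${\rm Tr}\big(Af(D_\theta/\lambda)\big)=P(\lambda)+O(\lambda^{-\infty}), \tag{5.3}$$

where $P$ is a polynomial of degree at most $d$. The coefficients and the remainder are bounded uniformly for bounded $\Theta$. For the Laplacian, expansions on polyhedra go back to Fedosov [18].

Choose finitely many hyperplanes $\ell_i(x)=c_i$, with unit normals, such that $\Omega$ and $\theta$ are determined by the signs of the numbers $\ell_i(x)-c_i$. Suppose first that ${\rm supp}\,\hat f\subset(-1,1)$. By (L), the density $1_{\lambda\Omega}(x)\,{\rm tr}\,Af(D^\lambda)(x,x)$ is a $\lambda$-independent function of the numbers $\ell_i(x)-\lambda c_i$ truncated to $[-1,1]$.

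Divide $\mathbb R^d$ into regions according to the set $\mathcal J=\{i:|\ell_i(x)-\lambda c_i|<1\}$ and the signs of the remaining numbers. For large $\lambda$, a region is empty unless the hyperplanes in $\mathcal J$ have a common point $x_{\mathcal J}$. In that case write $x=\lambda x_{\mathcal J}+y+z$, with $y\in Y=\bigcap_{i\in\mathcal J}\ker\ell_i$ and $z\perp Y$. Then $z$ ranges over a bounded set, and the density depends on $z$ alone.

Where the density is non-zero, $y$ ranges over a bounded polytope. Its defining inequalities have fixed linear parts and right-hand sides of the form $\lambda b^0+b^1(z)$. The volume of such a polytope, as a function of the right-hand sides, is a polynomial of degree at most $d$ on each cone of a fixed finite arrangement of linear hyperplanes. Since $b^1(z)$ is bounded, $\lambda b^0+b^1(z)$ stays in one cone for $\lambda\ge\lambda_0$, with $\lambda_0$ independent of $z$. Integrating over $z$ shows that the trace is exactly a polynomial for $\lambda\ge\lambda_0$.

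For general $f$, write $f=\sum_{j\ge0}f_j$ with ${\rm supp}\,\hat f_j\subset(-2^j,2^j)$ and $|f_j(\mu)|\le C_M2^{-jM}(1+|\mu|)^{-d-1}$ for all $M$. The trace for $f_j$ is a polynomial $P_j$ when $\lambda\ge2^j\lambda_0$. By (2.7), it is bounded by $C_M2^{-jM}\lambda^d$ for all $\lambda\ge1$.

Interpolation at $\lambda=2^j\lambda_0k$, with $k=1,\dots,d+1$, bounds the coefficients of $P_j$ by $C_M2^{-j(M-d)}$. Hence $P=\sum_jP_j$ converges. Only the terms with $2^j\lambda_0>\lambda$ enter the remainder, and (5.3) follows.

Taking $f=e^{-\mu^2}$, $\lambda=t^{-1/2}$ and $A=1$ gives (1.2), stopping at $k=d$. For constant $\theta$ one has the congruence $D_{\tau\theta}=e^{-\tau\theta\gamma^5/2}D_0\,e^{-\tau\theta\gamma^5/2}$ (cf. Ref. [15]). Equation (5.3) with $A=\theta\gamma^5$ shows that $\Gamma=0$ in (5.2). This completes the proof of (B).

## VI. CONFORMAL ANOMALY ON POLYGONS

Equation (5.3) gives the form of (1.6). Its first two terms follow from (A), through Eq. (7.2) below, so it remains to find $\zeta(0)$. After a reflection if necessary, we may take $\sigma_1=1$ and $\sigma_2=i$.

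*The value at $\theta=0$*

In the half-plane, the trace of the heat-kernel diagonal equals $1/(2\pi t)$, by (3.1). By (2.8), $\zeta(0)$ is therefore a sum of vertex terms $c(\alpha_j)$. Here $c(\alpha)$ is the absolutely convergent integral, over the sector $0<\omega<\alpha$, of the trace of the sector's heat-kernel diagonal minus $1/(2\pi t)$.

We separate variables in polar coordinates $(r,\omega)$, as in Refs. [6,7]. In the frame $(e^{i\omega/2}u,e^{-i\omega/2}v)$, condition (1.1) says that the two components are equal at $\omega=0$ and opposite at $\omega=\alpha$. The functions $e_\kappa=(e^{i\kappa\omega},e^{-i\kappa\omega})$, with $\kappa\in\frac\pi\alpha(\mathbb Z+\frac12)$, obey this condition and form an orthogonal basis. For $\kappa>0$, the modes with eigenvalue $\pm\mu$ are

$$J_{\kappa-1/2}(\mu r)\,e_\kappa\pm iJ_{\kappa+1/2}(\mu r)\,e_{-\kappa}.$$

By the Hankel transform, their wave packets form a core of a self-adjoint operator. These packets lie in $H^{1/2}$ and obey (1.1). By (2.1), that operator therefore has the same domain as $D_0$ near the vertex.

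Each Bessel order $\nu=\kappa\pm\frac12$ contributes $\frac12e^{-X}I_\nu(X)\,dX$ to the heat trace, where $X=r^2/2t$ and $I_\nu$ is the modified Bessel function. Insert the convergence factor $e^{-X(\cosh\eta-1)}$ and use

$$\int_0^\infty e^{-X\cosh\eta}I_\nu(X)\,dX=\frac{e^{-\nu\eta}}{\sinh\eta}\qquad(\nu>-1).$$

Summing the geometric series, we obtain

$$c(\alpha)=\lim_{\eta\to0}\left[\frac1{4\sinh\frac\eta2\,\sinh\frac{\pi\eta}{2\alpha}}-\frac\alpha{4\pi\sinh^2\frac\eta2}\right]=-\frac{\pi^2-\alpha^2}{24\pi\alpha}. \tag{6.1}$$

This is the value predicted by Cardy and Peschel [19] for central charge $1$.

*Removing the angle from the boundary condition*

Let $\varphi$ be the bounded harmonic function with boundary values $\theta$, and let $h=\varphi+i\varphi^*$ be holomorphic. By Schwarz reflection, $h$ is smooth up to the open sides. Consider a vertex with $\theta=\theta_-$ at $\omega=0$ and $\theta=\theta_+$ at $\omega=\alpha$, and put $\delta=\theta_+-\theta_-$. Reflection in the coordinate $(re^{i\omega})^{\pi/\alpha}$ gives

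$$\nabla\varphi=\frac\delta\alpha\nabla\omega+O(r^{\pi/\alpha-1}),\qquad|\nabla^2\varphi|\le Cr^{-2}. \tag{6.2}$$

As with the chiral rotations of Ref. [3], introduce the bounded invertible matrix

$$W={\rm diag}(e^{-h/2},e^{\bar h/2})=e^{-i\varphi^*/2}\,e^{-\varphi\gamma^5/2}.$$

The Cauchy–Riemann equations give $W^\dagger DW=D$ in $\Omega$, and $W$ maps (1.1) to the same condition with $\theta=0$.

To check the domains, let $\psi\in{\rm dom}\,D_\theta$ and $\psi'\in{\rm dom}\,D_0$. Let $\chi_\varepsilon$ be a cutoff that vanishes within distance $\varepsilon$ of the vertices and equals $1$ beyond distance $2\varepsilon$. Then $W\chi_\varepsilon\psi\in{\rm dom}\,D_0$. In the product $(D\psi',W\chi_\varepsilon\psi)$, the commutator $[D,\chi_\varepsilon]$ contributes at most

$$C\varepsilon^{-1}\int_{r<2\varepsilon}|\psi'||\psi|\le C\,\|\psi'\|_{L^4(r<2\varepsilon)}\|\psi\|_{L^4(r<2\varepsilon)}.$$

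This tends to zero, because $H^{1/2}\subset L^4$ in the plane. Hence $W\psi\in{\rm dom}\,D_0^*={\rm dom}\,D_0$, and $D_\theta\subset W^\dagger D_0W$. Both operators are self-adjoint, so they are equal.

The same holds with $\tau\theta$ in place of $\theta$. The phase in $W$ commutes with $\varphi\gamma^5$. Thus (5.1) applies with $V=\varphi\gamma^5$, and

$$T(t)=\int_0^1T_\tau(t)\,d\tau,\qquad T_\tau(t)={\rm Tr}\big(\varphi\gamma^5e^{-tD_{\tau\theta}^2}\big).$$

*The logarithmic term*

In the half-plane, the $\gamma^5$-trace of the heat-kernel diagonal at distance $s$ from the boundary has the form $t^{-1}G_\theta(s/\sqrt t)$. It vanishes on $\mathbb R^2$, so by (2.8) all moments of $|G_\theta|$ are finite. Combining (3.1) at $z=\pm i$ gives

$$\int_0^\infty e^{-t}\,t^{-1}G_\theta(s/\sqrt t)\,dt=\int_{\mathbb R}\frac{dp}{2\pi}\,\frac{C_\theta S_\theta\,k\,e^{-2ks}}{k^2+S_\theta^2},\qquad k=\sqrt{1+p^2}.$$

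Multiply by $s$, integrate over $s$, and set $p=\sinh\eta$. The result is

$$\int_0^\infty s\,G_\theta(s)\,ds=\frac{C_\theta S_\theta}{8\pi}\int_{\mathbb R}\frac{d\eta}{\cosh^2\eta+S_\theta^2}=\frac\theta{4\pi}. \tag{6.3}$$

For a point $y$ on a side, let $r(y)$ be its distance from the ends of that side. On each side erect the triangle $0<s<c_0\,r(y)$, with $c_0$ small. Around a point at distance $r$ from the vertices, the problem then coincides with a model in a disc of radius comparable to $r$. The model is the half-plane if the point lies in a triangle, and the plane otherwise.

Apply (2.7) and (2.8) with $\lambda=t^{-1/2}$. Replacing the $\gamma^5$-trace of the kernel by its model costs $O((1+r/\sqrt t)^{-3})$ on each disc of radius $\sqrt t$, and these errors sum to $O(1)$. Since $\varphi$ is bounded, we have, uniformly in $\tau$,

$$T_\tau(t)=\sum_j\int_{{\rm side}\ j}dy\int_0^{c_0r(y)}\varphi(y,s)\,t^{-1}G_{\tau\theta_j}(s/\sqrt t)\,ds+O(1).$$

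The points with $r(y)<\sqrt t$ contribute $O(1)$. For the others, (6.2) gives $\varphi(y,s)=\theta_j+s\,\partial_s\varphi(y,0)+O(s^2/r(y)^2)$. By (6.3), the inner integral is then

$$\frac{\theta_j}{\sqrt t}\int_0^\infty G_{\tau\theta_j}\,ds+\frac{\tau\theta_j}{4\pi}\,\partial_s\varphi(y,0)+O\!\left(\frac{\sqrt t}{r(y)^2}\right).$$

After integration over $y$, the first term gives a multiple of $t^{-1/2}$ plus $O(1)$, and the error gives $O(1)$.

Near a vertex, $\partial_s\varphi$ equals $\delta/(\alpha r)$ on the side $\omega=0$ and $-\delta/(\alpha r)$ on the side $\omega=\alpha$, up to integrable terms. The vertex therefore contributes

$$\frac{\tau(\theta_--\theta_+)}{4\pi}\,\frac\delta\alpha\,\log\frac1{\sqrt t}=\frac{\tau\delta^2}{8\pi\alpha}\,\log t$$

to $T_\tau$. Integrating over $\tau$ gives $\Gamma=\sum_j\delta_j^2/(16\pi\alpha_j)$. By (5.2) and (6.1),

$$\zeta(0)=-\sum_j\frac{\pi^2-\alpha_j^2}{24\pi\alpha_j}-\sum_j\frac{\delta_j^2}{8\pi\alpha_j}, \tag{6.4}$$

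which proves (C).

## VII. LIST OF EXPLICIT FORMULAE

Let $\mu_j$ be the eigenvalues of $D_\theta$, and put $L_{\beta,m}=(4\pi)^{-m/2}\,\Gamma(\beta+1)/\Gamma(\beta+1+\frac m2)$. On any bounded Lipschitz domain and for every $\beta>0$, result (A) gives

$$\sum_j(\lambda^2-\mu_j^2)_+^\beta=d_sL_{\beta,d}|\Omega|\,\lambda^{2\beta+d}+\frac{d_s}4L_{\beta,d-1}\,\lambda^{2\beta+d-1}\int_{\partial\Omega}(\cosh^{d-1}\theta-1)\,dS+o(\lambda^{2\beta+d-1}). \tag{7.1}$$

The identity $e^{-t\mu^2}=t^2\int_0^\infty e^{-ts}(s-\mu^2)_+\,ds$, together with its product with $\mu$, then yields

$${\rm Tr}\,e^{-tD_\theta^2}=\frac{d_s|\Omega|}{(4\pi t)^{d/2}}+\frac{d_s}{4(4\pi t)^{(d-1)/2}}\int_{\partial\Omega}(\cosh^{d-1}\theta-1)\,dS+o\big(t^{-(d-1)/2}\big), \tag{7.2}$$

$${\rm Tr}\big(D_\theta e^{-tD_\theta^2}\big)=\frac{d_s\,\Gamma(\frac d2)\,t^{-d/2}}{4(4\pi)^{(d-1)/2}\,\Gamma(\frac{d-1}2)}\int_{\partial\Omega}Q_d(\theta)\,dS+o(t^{-d/2}). \tag{7.3}$$

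In the table, the last column is the value found in Ref. [1] for constant $\theta$. By (B), it holds for every smooth function $\theta$.

| $d$ | $Q_d(\theta)$ | $\zeta(0)$ on the ball, $d_s=2^{d/2}$ |
|---|---|---|
| 2 | $\sinh\theta$ | $-1/6$ |
| 4 | $\sinh\theta\,(\cosh^2\theta+\frac12)$ | $11/180$ |
| 6 | $\sinh\theta\,(\cosh^4\theta+\frac12\cosh^2\theta+\frac38)$ | $-191/7560$ |

On the ball with constant $\theta$, Eq. (7.2) reduces to Eqs. (5.1) and (5.2) of Ref. [1]. For smooth boundaries, constant $\theta$ and $d=2,4,6$, Eq. (7.3) reproduces the coefficient $d_1$ of Ref. [11], up to the sign convention. For a regular $N$-gon with constant $\theta$, Eq. (6.4) gives $\zeta(0)=-(N-1)/[6(N-2)]$, which tends to the value for the disc.

## VIII. CONCLUDING REMARKS

The first $\theta$-dependent coefficient found on the ball needs no regularity beyond a Lipschitz wall and a bounded measurable angle, and it governs Riesz means of arbitrarily small positive order. The $\theta$-independence of $\zeta(0)$ survives smooth variations of the angle on the ball, as well as the edges and vertices of a polyhedron. On a polygon with piecewise constant angle, $\zeta(0)$ has its $\theta=0$ value if and only if the angle is constant. Even a jump on a straight edge lowers it, by $\delta^2/8\pi^2$.

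Several questions remain open. Result (A) does not cover the counting function itself, for which a dynamical hypothesis is to be expected, and it does not cover unbounded angles. For polyhedra with $d\ge3$ we have proved that $\zeta(0)$ is independent of a constant $\theta$, but we have not computed its value.

## APPENDIX

We prove that $D_\theta$ is self-adjoint for $\theta\in L^\infty(\partial\Omega)$. For constant $\theta$ this is known [13,14]. We use the following facts from Sec. 3 of Ref. [14], which builds on Ref. [13].

On either side of $\partial\Omega$, the trace is bounded from $\mathcal H$, with its natural norm, to $L^2(\partial\Omega)$, and Green's formula holds. For non-real $z$, the potential $\Phi_zg=(D_{\mathbb R^d}-z)^{-1}(g\,\delta_{\partial\Omega})$ maps $L^2(\partial\Omega)$ boundedly into $\mathcal H$ on each side. Its inner trace minus its outer trace is $-i\gamma^ng$.

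Symmetry follows from (2.1). For $z=\pm i$, let $\mathcal N_z$ be the space of traces of solutions $\psi\in\mathcal H$ of $D\psi=z\psi$. By (2.4), a boundary spinor $g$ lies in $\mathcal N_z$ exactly when it equals the inner trace of $\Phi_z(i\gamma^ng)$. Hence $\mathcal N_z$ is closed.

On $\mathcal N_z$, Eq. (2.2) gives ${\rm Re}\,\langle u,w\rangle=0$. The map $\mathcal L(u,w)=e^{-\theta/2}u-e^{\theta/2}w$ therefore obeys

$$\|\mathcal L(u,w)\|^2=\|e^{-\theta/2}u\|^2+\|e^{\theta/2}w\|^2, \tag{A1}$$

so $\mathcal L\mathcal N_z$ is closed.

Suppose that $k$ is orthogonal to $\mathcal L\mathcal N_z$, and let $g$ be the boundary spinor with $u=e^{\theta/2}k$ and $w=e^{-\theta/2}k$. Orthogonality means that $\int g^\dagger\gamma^ng'\,dS=0$ for all $g'\in\mathcal N_z$. Take for $g'$ the trace of $(D_{\mathbb R^d}-z)^{-1}F$, with $F$ supported outside $\overline\Omega$. This shows that $\Phi_{\bar z}(i\gamma^ng)$ vanishes outside $\Omega$. By the jump relation its inner trace is $g$, so $g\in\mathcal N_{\bar z}$. But then $0={\rm Re}\,\langle u,w\rangle=\|k\|^2$.

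Thus $\mathcal L$ maps $\mathcal N_z$ onto the whole $L^2$ space. Given $F\in L^2(\Omega)$, we can subtract from $(D_{\mathbb R^d}-z)^{-1}\tilde F$ a homogeneous solution with the same value of $\mathcal L$. The difference obeys (1.1). Hence $D_\theta\mp i$ are both surjective, and $D_\theta$ is self-adjoint.
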